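\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IC}{\mathrm{IC}}

\title{Winning on a Budget:\\ A Short Proof of the Committee Thresholds with Many Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit committee selection in an impartial culture where the candidates vastly outnumber the voters. Lin, Qin, Wang, and Xia proved that the existence of $\alpha$-winning and $\alpha$-dominating committees of size $k$ has sharp thresholds at
\[
\alpha^\star_{\mathrm{win}}=1-\frac1k
\qquad\text{and}\qquad
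\alpha^\star_{\mathrm{dom}}=\frac12-\frac1{2k}.
\]
We give a short, self-contained proof of both theorems in full.

Impartial culture enters only through one lemma: with exponential scores, the candidates behave like all the ways of dividing a fixed budget among the voters. Three of the four bounds then follow by counting. The fourth, the non-existence of dominating committees, was previously proved through the minimax theorem. We construct the challenger directly, by making a uniformly random bid for each voter and lowering it to the nearest score of a committee member.
\end{abstract}

\section{Introduction}

Suppose that $n$ voters each rank $m$ candidates. A \emph{Condorcet winner} defeats every rival in a majority vote, but majorities can be cyclic, so there may be no such candidate~\cite{Con85}. One remedy is to select a committee of $k$ candidates and to ask for the support of an $\alpha$-fraction of the voters against each outsider. The committee is \emph{$\alpha$-winning} if it meets this requirement when different voters may support different members~\cite{ELS15}. It is \emph{$\alpha$-dominating} if, against each outsider, one member has the required support alone~\cite{ABK06,CRW26a}.

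Lin, Qin, Wang, and Xia~\cite{LQWX26} found the thresholds for both notions under \emph{impartial culture} (IC), where the rankings are independent and uniform, for large fixed $n$ and $m\to\infty$. Their proof has four parts, one for each side of each threshold, and each part rests on its own analysis of the random profile. This suggests the following question.
\begin{quote}
Is there one simple property of a random profile that explains all four bounds?
\end{quote}

\subsection{Our Results}

We isolate such a property and use it to reprove the two main theorems of~\cite{LQWX26}.

\begin{theorem}[Proved in Section~\ref{sec:winning}]
\label{thm:intro-win}
Fix $k\ge1$ and $\alpha\in[0,1]$, and let $n$ be large enough in terms of $k$ and $\alpha$. As $m\to\infty$, the probability under $\IC(n,m)$ that some committee of size $k$ is $\alpha$-winning tends to $1$ if $\alpha<\frac{k-1}{k}$, and to $0$ if $\alpha>\frac{k-1}{k}$.
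\end{theorem}

\begin{theorem}[Proved in Section~\ref{sec:dominating}]
\label{thm:intro-dom}
Fix $k\ge1$ and $\alpha\in[0,1]$, and let $n$ be large enough in terms of $k$ and $\alpha$. As $m\to\infty$, the probability under $\IC(n,m)$ that some committee of size $k$ is $\alpha$-dominating tends to $1$ if $\alpha<\frac{k-1}{2k}$, and to $0$ if $\alpha>\frac{k-1}{2k}$.
\end{theorem}

The proofs use only the union bound and the inequalities of Cauchy--Schwarz and Chebyshev.

\paragraph{Technical innovations.}
We generate the rankings from independent exponential scores and read a candidate's scores as bids for the voters. With high probability, there is a budget such that every candidate stays within it, and every division of it is outbid by some candidate at all but at most one voter (Lemma~\ref{lem:saturated}). The first simplification is that the same budget appears in both statements, and that the second covers all real vectors at once. After this lemma, we need no estimate involving $m$, no discretization, and no conditioning on the chosen committee.

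The second simplification concerns the hardest bound, the negative side of Theorem~\ref{thm:intro-dom}. Here one challenger must do well against all $k$ members. The original proof mixes the members with weights supplied by the minimax theorem~\cite[Lemma~4.6]{LQWX26}. We avoid the need for weights. Subtract from each voter's scores the lowest score she gives to a member, and bid uniformly in an interval $[0,T)$. The bid costs $T/2$ on average, and it falls short of a score $d$ with probability at most $d/T$. This bound is linear in $d$, so the common budget controls the losses to all members together. That already gives the bound $\frac12$. Lowering the bid to the nearest member's score causes no new shortfall and saves at least a $\frac1k$-fraction of the expected cost (Lemma~\ref{lem:round}). The saving turns $\frac12$ into $\frac12\left(1-\frac1k\right)$.

\subsection{Other Related Work}

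\paragraph{The original proof.}
To our knowledge, \cite{LQWX26} contains the only earlier proof of either theorem, and we keep several of its ideas. These are the use of one member per voter group, the pigeonhole argument against winning committees, the cyclic committee and its analysis by counting voter--member pairs, and the independent randomization of the challenger across voters. Our Lemma~\ref{lem:saturated} is a streamlined form of their Lemmas~4.5 and~4.7, including the device of giving up one voter. They use those lemmas for only one of the four bounds. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[t]
\centering
\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
\textbf{Bound} & \textbf{Proof in \cite{LQWX26}} & \textbf{Here, given Lemma~\ref{lem:saturated}}\\
\midrule
Winning, positive & Irwin--Hall tails and a chain of conditional probabilities & Counting voters\\[3pt]
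Winning, negative & An integral estimate, Gamma tails, and pigeonhole & Pigeonhole\\[3pt]
Dominating, positive & An existence lemma, counting pairs, and a multinomial estimate & Counting pairs\\[3pt]
Dominating, negative & Two discretization lemmas, minimax, Hoeffding, and Markov & Uniform bids rounded down, and Chebyshev\\
\bottomrule
\end{tabularx}
\caption{\small The ingredients of the four bounds.}
\label{tab:compare}
\end{table}

\paragraph{Condorcet committees in the worst case.}
Winning sets were introduced by Elkind, Lang, and Saffidine~\cite{ELS15}. For $\alpha<\frac12$, every profile has an $\alpha$-dominating set of size $O\bigl((\frac12-\alpha)^{-2}\bigr)$, as shown by Charikar, Ramakrishnan, and Wang~\cite{CRW26a} and by Bourneuf, Charbit, and Thomass\'e~\cite{BCT25}. Worst-case lower bounds from specially constructed profiles appear in~\cite{CRW26a,CRW26b}.

\paragraph{Impartial culture with many candidates.}
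May~\cite{May71} and Sauermann~\cite{Sau22} studied Condorcet winners in this regime, and Berchenko and Liu~\cite{BL26} studied the Smith set. We take the representation by independent scores from~\cite{Sau22,LQWX26}. It is also known that the Pareto frontier of $m$ independent exponential vectors lies near the hyperplane with coordinate sum $\ln m$. Fill and Naiman~\cite{FN19} give much finer estimates than the one we prove.

\paragraph{Games of budget division.}
Uniform bids are classical in the Colonel Blotto and General Lotto games; see Gross and Wagner~\cite{GW50} and Hart~\cite{Har08}. Myerson~\cite{Mye93} and Laslier and Picard~\cite{LP02} use them for candidates who divide a budget among voters. The argument above for the bound $\frac12$ comes from this literature. Our addition is to shift and round the bids against $k$ known opponents, which gives the exact threshold.

\section{Preliminaries}

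We write $[n]=\{1,\dots,n\}$. For $\mathbf y\in\mathbb R_{\ge0}^n$, let $\|\mathbf y\|=\sum_v y_v$. Inequalities between vectors are meant in every coordinate.

\paragraph{Profile.}
The voters are $[n]$ and the candidates are $[m]$. A \emph{profile} gives each voter $v$ a strict ranking $\succ_v$ of the candidates. A \emph{committee} is a set $S\subseteq[m]$, and the other candidates are \emph{outsiders}.

\begin{definition}[$\alpha$-winning]
A committee $S$ is \emph{$\alpha$-winning} if each outsider $a$ satisfies
$|\{v: c\succ_v a\text{ for some }c\in S\}|\ge\alpha n$.
\end{definition}

\begin{definition}[$\alpha$-dominating]
A committee $S$ is \emph{$\alpha$-dominating} if each outsider $a$ satisfies
$\max_{c\in S}|\{v: c\succ_v a\}|\ge\alpha n$.
\end{definition}

Both properties survive the addition of members. We always assume $m\ge k$, so on the positive sides it is enough to find a committee of size at most $k$.

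\paragraph{Impartial Culture.}
Under $\IC(n,m)$, the $n$ rankings are independent and uniformly random. Following~\cite{LQWX26}, we write $f_{\alpha,k}(n,m)$ for the probability that some committee of size $k$ is $\alpha$-winning, and $g_{\alpha,k}(n,m)$ for the probability that some committee of size $k$ is $\alpha$-dominating.

\paragraph{Score.}
Let the scores $s_{v,a}$, for $v\in[n]$ and $a\in[m]$, be independent exponential variables of mean $1$. They are almost surely distinct, and we assume that they are. Set $a\succ_v b$ when $s_{v,a}>s_{v,b}$. By symmetry, the resulting profile has distribution $\IC(n,m)$. The score vector $\mathbf s_a=(s_{v,a})_{v\in[n]}$ satisfies
\begin{equation}
\label{eq:tail}
\Pr[\mathbf s_a>\mathbf z]=\Pr[\mathbf s_a\ge\mathbf z]=e^{-\|\mathbf z\|}
\qquad\text{for all }\mathbf z\in\mathbb R_{\ge0}^n.
\end{equation}

\begin{definition}[Saturation]
A candidate $a$ \emph{covers} a vector $\mathbf y$ if $s_{v,a}>y_v$ for all but at most one voter $v$. The scores are \emph{saturated} with budget $B$ if
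\begin{itemize}
\item[(S1)] every candidate $a$ has $\|\mathbf s_a\|<B$, and
\item[(S2)] every $\mathbf y\in\mathbb R_{\ge0}^n$ with $\|\mathbf y\|\le B$ is covered by some candidate.
\end{itemize}
\end{definition}

\section{\texorpdfstring{$\alpha$}{Alpha}-Winning Sets in the Limit}
\label{sec:winning}

This section proves Theorem~\ref{thm:intro-win} in the following explicit form.

\begin{theorem}
\label{thm:win}
Let $k\ge1$ and $\alpha\in[0,1]$, with $\varepsilon=\left|\alpha-\frac{k-1}{k}\right|>0$. If $n>k/\varepsilon$, then
\[
\lim_{m\to\infty}f_{\alpha,k}(n,m)=
\begin{cases}
1&\text{if }\alpha<\frac{k-1}{k},\\[2pt]
0&\text{if }\alpha>\frac{k-1}{k}.
\end{cases}
\]
\end{theorem}

We begin with the only fact about impartial culture that either theorem needs.

\begin{lemma}
\label{lem:saturated}
Fix $n$. With probability tending to $1$ as $m\to\infty$, the scores are saturated with budget $B=\left(1+\frac1n\right)\ln m$.
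\end{lemma}

\begin{proof}
Let $Z=\{0,1,\dots,\lceil B\rceil\}^n$. Its size is at most $(B+2)^n$, a polynomial in $\ln m$.

For (S1), suppose that $\|\mathbf s_a\|\ge B$, and take the largest $\mathbf z\in Z$ with $\mathbf z\le\mathbf s_a$. Either some coordinate of $\mathbf z$ equals $\lceil B\rceil$, or each coordinate was lowered by less than $1$. In both cases $\|\mathbf z\|\ge B-n$. By~\eqref{eq:tail} and a union bound over $a$ and $\mathbf z$, (S1) fails with probability at most
\[
m\,|Z|\,e^{n-B}=|Z|\,e^n\,m^{-1/n}\longrightarrow0.
\]

For (S2), take $\mathbf y\ge0$ with $\|\mathbf y\|\le B$. Replace a largest coordinate by $0$ and round the others up to integers. This gives $\mathbf z\in Z$ with
\[
\|\mathbf z\|\le\left(1-\tfrac1n\right)B+n=\left(1-\tfrac1{n^2}\right)\ln m+n,
\]
and any candidate with $\mathbf s_a>\mathbf z$ covers $\mathbf y$. For a fixed $\mathbf z$, there is no such candidate with probability $(1-e^{-\|\mathbf z\|})^m\le\exp(-me^{-\|\mathbf z\|})$. By a union bound over the $\mathbf z\in Z$ that obey the last display, (S2) fails with probability at most
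\[
|Z|\exp\left(-e^{-n}m^{1/n^2}\right)\longrightarrow0.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:win}, we may now fix scores that are saturated with some budget $B$. We show that an $\alpha$-winning committee of size $k$ exists below the threshold and does not exist above it.

\paragraph{Case 1 (positive side): $\alpha=\frac{k-1}{k}-\varepsilon$.}
Let $q=\lceil n/k\rceil$, and split the voters into $k$ groups of size at most $q$. By (S2), for each $j\in[k]$ some candidate $c_j$ covers the vector that equals $B/q$ on group $j$ and $0$ elsewhere. Thus all but at most $k$ voters give a score above $B/q$ to some member of $S=\{c_1,\dots,c_k\}$.

By (S1), an outsider $a$ receives a score above $B/q$ from at most $q-1<n/k$ voters. Hence at least $n-n/k-k\ge\alpha n$ voters prefer a member of $S$ to $a$, and $S$ is $\alpha$-winning.

\paragraph{Case 2 (negative side): $\alpha=\frac{k-1}{k}+\varepsilon$.}
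Let $S$ be any committee of size $k$. Some $c\in S$ is the favorite member of at least $n/k$ voters. By (S1) and (S2), some candidate $a$ covers $\mathbf s_c$. Then at least $n/k-1>(1-\alpha)n$ voters rank $a$ strictly above every member of $S$. This number is positive, so $a$ is an outsider. Fewer than $\alpha n$ voters prefer a member to $a$, so $S$ is not $\alpha$-winning.\qed

\section{\texorpdfstring{$\alpha$}{Alpha}-Dominating Sets in the Limit}
\label{sec:dominating}

We next prove Theorem~\ref{thm:intro-dom}, again with an explicit bound on $n$. Throughout this section, $\beta=\frac{k-1}{2k}$.

\begin{theorem}
\label{thm:dom}
Let $k\ge1$ and $\alpha\in[0,1]$, with $\varepsilon=|\alpha-\beta|>0$. If $n>3(k+1)/\varepsilon^2$, then
\[
\lim_{m\to\infty}g_{\alpha,k}(n,m)=
\begin{cases}
1&\text{if }\alpha<\beta,\\[2pt]
0&\text{if }\alpha>\beta.
\end{cases}
\]
\end{theorem}

By Lemma~\ref{lem:saturated}, we may again fix scores that are saturated with budget $B$. Since $\varepsilon\le1$, we have $\varepsilon n>3(k+1)$.

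\paragraph{Case 1 (positive side): $\alpha=\beta-\varepsilon$.}
Here $\beta>0$, so $k\ge2$. Let $q=\lceil n/k\rceil$, and define $h>0$ by $hq\binom k2=B$. For $j\in[k]$, define $\mathbf y^j$ by
\[
y^j_v=h\cdot\bigl((v+j)\bmod k\bigr)\in\{0,h,\dots,(k-1)h\}.
\]
Each value occurs at most $q$ times in $\mathbf y^j$, so $\|\mathbf y^j\|\le B$. By (S2), some candidate $c_j$ covers $\mathbf y^j$. Let $S=\{c_1,\dots,c_k\}$.

Fix an outsider $a$, and count the pairs $(v,j)$ with $a\succ_v c_j$. All but at most $k$ of them have $y^j_v<s_{v,a}$. For a fixed $v$, the numbers $y^1_v,\dots,y^k_v$ are distinct non-negative multiples of $h$, so at most $1+s_{v,a}/h$ of them lie below $s_{v,a}$. By (S1), there are therefore at most $k+n+B/h$ pairs. Some $j$ occurs in at most
\[
\frac{k+n+B/h}{k}=1+\frac nk+\frac{q(k-1)}2\le(1-\beta)n+\frac{k+1}{2}\le(1-\alpha)n
\]
of them, where we used $q\le n/k+1$. At least $\alpha n$ voters prefer this $c_j$ to $a$, so $S$ is $\alpha$-dominating.

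\paragraph{Case 2 (negative side): $\alpha=\beta+\varepsilon$.}
The following lemma describes the bid for a single voter. Its proof is in Section~\ref{sec:skipped}.

\begin{lemma}
\label{lem:round}
Let $T>0$, and let $A\subseteq\mathbb R_{\ge0}$ satisfy $0\in A$ and $|A|\le k$. Draw $u$ uniformly from $[0,T)$, and let $r$ be the largest element of $A$ with $r\le u$. Then
\[
\E[r]\le\beta T
\qquad\text{and}\qquad
\Pr[r<d]\le d/T\quad\text{for every }d\in A.
\]
\end{lemma}

Let $S$ be any committee of size $k$, and let $b_v=\min_{c\in S}s_{v,c}$. By (S1), we have $\|\mathbf b\|<B$, so we can define $T>0$ by
\[
B-\|\mathbf b\|=\left(\beta+\frac\varepsilon3\right)nT.
\]
Independently for each voter $v$, draw $r_v$ as in Lemma~\ref{lem:round} with $A=\{s_{v,c}-b_v:c\in S\}$. Put $\mathbf y=\mathbf b+\mathbf r$. For $c\in S$, let $L_c$ be the number of voters with $y_v<s_{v,c}$. Lemma~\ref{lem:round} and (S1) give
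\[
\E\left[\frac{\|\mathbf r\|}{T}\right]\le\beta n
\qquad\text{and}\qquad
\E[L_c]\le\frac{\|\mathbf s_c\|-\|\mathbf b\|}{T}\le\left(\beta+\frac\varepsilon3\right)n.
\]

Each of the $k+1$ variables $\|\mathbf r\|/T$ and $L_c$ $(c\in S)$ is a sum of $n$ independent terms in $[0,1]$, so its variance is at most $n/4$. By Chebyshev's inequality, it exceeds its mean by more than $\varepsilon n/3$ with probability at most $\frac{9}{4\varepsilon^2n}<\frac1{k+1}$. Hence there is an outcome in which none of them does. In that outcome,
\[
\|\mathbf y\|\le\|\mathbf b\|+\left(\beta+\frac\varepsilon3\right)nT=B
\qquad\text{and}\qquad
L_c\le\left(\alpha-\frac\varepsilon3\right)n\quad\text{for all }c\in S.
\]

By (S2), some candidate $a$ covers this $\mathbf y$. For each $c\in S$, at most $L_c+1<\alpha n$ voters have $s_{v,c}\ge s_{v,a}$. Since $\alpha n\le n$, this also shows that $a\ne c$. Thus $a$ is an outsider against whom no member has the support of $\alpha n$ voters, and $S$ is not $\alpha$-dominating.\qed

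\subsection{Skipped Proof of \texorpdfstring{Lemma~\ref{lem:round}}{the Rounding Lemma}}
\label{sec:skipped}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $d\in A$, we have $r<d$ exactly when $u<d$, which has probability at most $d/T$.

Since $0\in A$, the points of $A$ cut $[0,T)$ into at most $k$ intervals, whose lengths $\ell_i$ sum to $T$. The number $r$ is the left endpoint of the interval containing $u$. By the Cauchy--Schwarz inequality, $\sum_i\ell_i^2\ge T^2/k$, and so
\[
\E[r]=\E[u]-\E[u-r]=\frac T2-\sum_i\frac{\ell_i}{T}\cdot\frac{\ell_i}{2}\le\frac T2-\frac{T}{2k}=\beta T.\qedhere
\]
\end{proof}

\section{Discussion}

Both thresholds follow from saturation alone. The proof also explains why the two sides of Theorem~\ref{thm:dom} meet. The bound on $\E[r]$ in Lemma~\ref{lem:round} is tight when the $k$ intervals have equal length, and the cyclic committee is built to give each voter equally spaced scores. We close with two questions raised in~\cite{LQWX26}.
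\begin{itemize}
\item What happens when $\alpha$ equals a threshold? Covering gives up one voter, so our argument does not decide this case.
\item Which other preference models have the same thresholds? Our proofs apply unchanged to any model that can be represented by non-negative scores that are saturated with high probability. It would be interesting to find natural correlated models of this kind.
\end{itemize}

\end{document}
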